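\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ah}{\widehat{A}(TM,\nabla^{TM})}

\begin{document}

\title{Twisted cancellation formulas without modular invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the twisted ``miraculous cancellation'' formula
of Han and Zhang. Its two sides come from two solutions of one system of
ordinary differential equations, and they are compared by a recursion
for Taylor coefficients. Liouville's theorem takes the place of the
theory of modular forms. The argument works for differential forms, in
dimensions $8k+4$ and $8k$ at once.
\end{abstract}

\bigskip
\noindent{\bf \S 1. Introduction}
\medskip

The ``miraculous cancellation'' formula of Alvarez-Gaum\'e and Witten
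[AGW] expresses the top component of the $\widehat L$-form of a 12
dimensional Riemannian manifold through twisted $\widehat A$-forms.
Building on the work of Hirzebruch and Landweber (cf.\ [HBJ], [L]), Liu
[Li] extended it to all dimensions divisible by 4, and allowed an
auxiliary real vector bundle $V$ with $p_1(V)=p_1(TM)$.

In [HZ, Theorem 2.1], Han and Zhang twisted Liu's formula by a complex
line bundle. From this they derived the Rokhlin type congruences of
Ochanine and Finashin. Further extensions are due to Han and Huang [HH],
Chen and Han [CH], and Han, Liu and Zhang [HLZ], among others.

All the proofs of the Han-Zhang formula known to us follow the method of
[Li]. One forms two series $P_1(\tau)$, $P_2(\tau)$ of characteristic
forms and writes them in terms of the four Jacobi theta functions. The
transformation laws of these functions show that $P_1$, $P_2$ are
modular forms of level 2, exchanged by $\tau\mapsto-1/\tau$. One then
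applies the structure theorem for the ring of modular forms over
$\Gamma^0(2)$, together with the transformation laws of its generators.

In this note we show that one can do without the series $P_1$, the
modular group, the transformation laws and the structure theorem. We
attach a characteristic form $\Phi(f,g)$ to each solution of
\[
(\log f)''=\kappa-\frac{g^2}{f^2},\qquad
(\log g)''=\kappa-\eps\,\frac{f^2}{g^2}.
\]
Solving this system by power series shows that $\Phi(f,g)$ is a
homogeneous polynomial in two parameters $\delta$, $\eps$. The solution
$(2\sinh\frac x2,\cosh\frac x2)$ gives the left hand side of the
cancellation formula, and a solution by infinite products gives the
right hand side. The line bundle is absorbed by the identity
$(1+z)(1-z)=1-z^2$. Apart from the definitions of Chern-Weil theory and
standard facts about holomorphic functions, the chief one being
Liouville's theorem, nothing is quoted in the proof.

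The ingredients are classical. Up to normalization, the system above is
the one satisfied by Weierstrass's functions ${\rm Al}_1$ and ${\rm Al}$,
whose Taylor coefficients he showed to be polynomials in the modulus
[W]. Lemma 2.4 below is a textbook argument on elliptic functions, and
(2.14) is the duplication formula for theta functions. When $V=TM$ and
the line bundle is trivial, only the quotient $f/g$ matters. Our argument
then reduces to the familiar comparison of Ochanine's definition [O] of
the elliptic genus, by a differential equation, with its product
expansion (cf.\ [Za], [HBJ]). That a condition on $p_1$ removes a factor
$e^{\kappa x^2/2}$ is well known from the Witten genus (cf.\ [HBJ]), and
the triangular system (2.6) comes from [L] and [Li]. What we add is the
observation that, if $f$ and $g$ are kept apart, the differential
equations alone give the whole twisted formula.

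The theorem is stated and proved in Section 2.

\bigskip
\noindent{\bf \S 2. A differential system and the twisted cancellation
formula}
\medskip

We fix the notation in a) and state the theorem in b). The proof
occupies c), which concerns functions of one variable only, and d). In
e) we work out the 12 dimensional case.

\bigskip
{\bf a). Characteristic forms}
\medskip

Let $M$ be a Riemannian manifold of dimension $4m$, with Levi-Civita
connection $\nabla^{TM}$, and put $k=[m/2]$. We write $\{\omega\}^{(4m)}$
for the top component of a form $\omega$.

Let $W$ be a real Euclidean vector bundle over $M$ with a Euclidean
connection of curvature $R^W$. Put $X_W=\frac{\sqrt{-1}}{2\pi}R^W$ and
$s_n(W)=\frac12\tr[X_W^{2n}]$. Then $s_n(W)$ is a $4n$-form, and $s_1(W)$
is the first Pontrjagin form $p_1(W)$ (cf.\ [Z, Chap.~1]). For an even
power series $F(x)=\exp(\sum_{n\ge1}a_nx^{2n})$, set
\[
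F[W]={\det}^{1/2}F(X_W)=\exp\Big(\sum_{n\ge1}a_ns_n(W)\Big).\tag{2.1}
\]
This is multiplicative in $F$. For instance,
$\Ah=\frac{x}{2\sinh(x/2)}[TM]$. If $W$ is oriented of rank two with
Euler form $c$, then $X_W^2=c^2\,{\rm Id}$, so that $F[W]=F(c)$.

Let $W_\C=W\otimes\C$ and $\widetilde W_\C=W_\C-\C^{{\rm rk}\,W}$. The
total exterior and symmetric powers $\Lambda_s$, $S_s=1/\Lambda_{-s}$ take
sums to products, and all Chern character forms are taken with the
induced connections. As $X_W$ is skew-symmetric, we have
$\ch\Lambda_s(W_\C)=\det(1+se^{X_W})=\det(1+se^{-X_W})$. Hence
\[
\ch\Lambda_s(\widetilde W_\C)=\lambda_s[W],\qquad\text{where}\quad
\lambda_s(x)=\frac{(1+se^x)(1+se^{-x})}{(1+s)^2}.\tag{2.2}
\]

\bigskip
{\bf b). The cancellation formula}
\medskip

Let $V$ and $\xi$ be real Euclidean vector bundles over $M$ with Euclidean
connections. We assume that $V$ has rank $2l$, and that $\xi$ is oriented
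of rank two, with Euler form $c$. Define virtual bundles $B_j$ by
\[
\Theta=\bigotimes_{n\ge1}\Big(S_{t^{2n}}(\widetilde{T_\C M})\otimes
\Lambda_{-t^{2n-1}}(\widetilde V_\C-2\widetilde\xi_\C)\otimes
\Lambda_{t^n}(\widetilde\xi_\C)\Big)=\sum_{j\ge0}B_jt^j.\tag{2.3}
\]
With $t=q^{1/2}$, this is the element $\Theta_2(T_\C M,V_\C,\xi_\C)$ of
[HZ]. Put
\[
\delta_2(t)=-\frac18+3\sum_{n\ge1}\frac{(-1)^nt^n}{(1-t^n)^2},\qquad
\eps_2(t)=t\prod_{n\ge1}\Big(\frac{1-t^{2n}}{1-t^{2n-1}}\Big)^8.\tag{2.4}
\]
Both $8\delta_2$ and $\eps_2$ lie in $\Z[[t]]$, and for $0\le r\le k$,
\[
(8\delta_2)^{m-2r}\eps_2^r=(-1)^mt^r+O(t^{r+1}).\tag{2.5}
\]
Thus the congruence
\[
\Theta\equiv\sum_{r=0}^kb_r\,(8\delta_2)^{m-2r}\eps_2^r
\quad{\rm mod}\ t^{k+1}\tag{2.6}
\]
is an integral triangular system with diagonal entries $(-1)^m$. It
defines each $b_r$ as an integral linear combination of $B_0,\dots,B_r$,
with coefficients that depend only on $m$ and $r$.

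\medskip
\noindent{\bf Theorem 2.1} (Han and Zhang [HZ]) {\it Suppose that the
forms $p_1(TM)$ and $p_1(V)$ are equal. Then, as differential forms,}
\begin{multline*}
\left\{\frac{\Ah\,{\det}^{1/2}\big(2\cosh\big(\frac{\sqrt{-1}}{4\pi}R^V
\big)\big)}{\cosh^2(\frac c2)}\right\}^{(4m)}\\
=2^{l+m}\sum_{r=0}^k2^{-6r}
\left\{\Ah\ch(b_r)\cosh\Big(\frac c2\Big)\right\}^{(4m)}.\tag{2.7}
\end{multline*}

The case $m=2k+1$ is [HZ, Theorem 2.1], and the case $m=2k$ is
[HZ, Theorem A.1]. The $b_r$ are the same virtual bundles as in that
paper (see Remark 2.5).

\bigskip
{\bf c). A system of differential equations}
\medskip

\noindent{\bf Definition 2.2} Let $f=x+O(x^3)$ be an odd power series and
$g=1+O(x^2)$ an even one. We say that $(f,g)$ has {\it type}
$(\delta,\eps)\in\C^2$ if $xg/f=1+\frac\delta3x^2+O(x^4)$ and, for some
constant $\kappa$,
\[
\Big(\frac{f'}f\Big)'=\kappa-\frac{g^2}{f^2},\qquad
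\Big(\frac{g'}g\Big)'=\kappa-\eps\,\frac{f^2}{g^2}.\tag{2.8}
\]

We give $\delta$ the weight 1 and $\eps$ the weight 2.

\medskip
\noindent{\bf Lemma 2.3} {\it There are polynomials
$\alpha_n,\beta_n\in\mathbb{Q}[\delta,\eps]$, homogeneous of weight $n$,
such that every pair of type $(\delta,\eps)$ satisfies}
\[
\log\frac fx=\frac\kappa2x^2+\sum_{n\ge1}\alpha_nx^{2n},\qquad
\log g=\frac\kappa2x^2+\sum_{n\ge1}\beta_nx^{2n}.\tag{2.9}
\]

{\it Proof.} Write $u=\log(xg/f)=\sum_{n\ge1}u_nx^{2n}$, so that
$u_1=\delta/3$. Subtracting the two equations (2.8) gives
\[
x^2u''-2u=(e^{2u}-1-2u)-\eps x^4e^{-2u}.
\]
The coefficient of $x^{2n}$ on the left is $2(n-1)(2n+1)u_n$. On the right
it is a polynomial in $\eps,u_1,\dots,u_{n-1}$, which is homogeneous of
weight $n$ if $u_j$ has weight $j$. By induction, each $u_n$ is a
universal homogeneous polynomial of weight $n$ in $\delta,\eps$.

The second equation in (2.8) reads $(\log g)''=\kappa-\eps x^2e^{-2u}$.
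Since $\log g$ is even and vanishes at $0$, integrating twice gives the
formula for $\log g$, with $\beta_1=0$. Finally, take
$\alpha_n=\beta_n-u_n$. \ Q.E.D.

\medskip
We need two solutions. The first is $(2\sinh\frac x2,\cosh\frac x2)$.
For this pair,
\[
\Big(\frac{f'}f\Big)'=\frac14-\frac14\coth^2\frac x2,\qquad
\Big(\frac{g'}g\Big)'=\frac14-\frac14\tanh^2\frac x2,\qquad
\frac{xg}f=1+\frac{x^2}{12}+\cdots,
\]
so its type is $(\frac14,\frac1{16})$. The second is
\[
f_t(x)=2\sinh\frac x2\,\prod_{n\ge1}\lambda_{-t^{2n}}(x),\qquad
g_t(x)=\prod_{n\ge1}\lambda_{-t^{2n-1}}(x).\tag{2.10}
\]
These products converge locally uniformly for $x\in\C$ and $|t|<1$, so
they are holomorphic in $(x,t)$.

\medskip
\noindent{\bf Lemma 2.4} {\it For $0<t<1$, the pair $(f_t,g_t)$ has type
$(\delta_2(t),\eps_2(t))$.}
\medskip

{\it Proof.} We drop the subscript $t$. Since
$\lambda_{-s}(x)=1-\frac{s}{(1-s)^2}x^2+O(x^4)$, the coefficient of $x^2$
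in $xg/f$ is $\delta_2/3$.

Put $z=e^x$, $w=\log t$ and $P(z)=\prod_{n\ge0}(1-t^{2n}z)$. Then
\[
f(x)=e^{x/2}\,\frac{P(t^2z)P(1/z)}{P(t^2)^2},\qquad
g(x)=\frac{P(tz)P(t/z)}{P(t)^2}.
\]
Let $\rho=P(t^2)^2/P(t)^2$, so that $t\rho^4=\eps_2$. Replacing $z$ by
$tz$ and using $P(z)=(1-z)P(t^2z)$, we find
\[
f(x+w)=-t^{-1/2}\rho^{-1}e^{-x/2}g(x),\qquad
g(x+w)=\rho\,e^{-x/2}f(x).
\]
Hence translation by $w$ interchanges $(f'/f)'$ with $(g'/g)'$, and
$g^2/f^2$ with $\eps_2f^2/g^2$. It therefore interchanges the functions
\[
H=\Big(\frac{f'}f\Big)'+\frac{g^2}{f^2}\qquad\text{and}\qquad
\Big(\frac{g'}g\Big)'+\eps_2\frac{f^2}{g^2}.\tag{2.11}
\]
In particular $H$ has the period $2w$, as well as the obvious period
$2\pi\sqrt{-1}$. Its poles lie among the zeros of $f$, which form exactly
the lattice $2w\Z+2\pi\sqrt{-1}\,\Z$. At $x=0$ the two terms of $H$ are
$-x^{-2}+O(1)$ and $x^{-2}+O(1)$, so $H$ has no pole there, and hence none
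at all. By Liouville's theorem, $H$ is a constant $\kappa$. Its translate
by $w$, the second function in (2.11), is then the same constant.
\ Q.E.D.

\bigskip
{\bf d). A proof of Theorem 2.1}
\medskip

To a pair $(f,g)$ of type $(\delta,\eps)$ we attach the form
\[
\Phi(f,g)=\frac xf[TM]\cdot g[V]\cdot\frac{f(2c)}{2f(c)\,g(c)^3},
\]
where the last factor means the even power series
$f(2x)/(2f(x)g(x)^3)$ evaluated at $c$. By (2.1) and Lemma 2.3,
\begin{multline*}
\log\Phi(f,g)=\frac\kappa2\big(p_1(V)-p_1(TM)+(4-1-3)c^2\big)\\
+\sum_{n\ge1}\Big(\beta_ns_n(V)-\alpha_ns_n(TM)
+\big((4^n-1)\alpha_n-3\beta_n\big)c^{2n}\Big).\tag{2.12}
\end{multline*}
The first term vanishes by hypothesis. The $n$-th term of the sum is a
$4n$-form, homogeneous of weight $n$ in $\delta,\eps$. So the top
component of the exponential is homogeneous of weight $m$. That is, there
are $4m$-forms $h_0,\dots,h_k$, {\it independent of the pair $(f,g)$},
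such that
\[
\{\Phi(f,g)\}^{(4m)}=\sum_{r=0}^kh_r\,(8\delta)^{m-2r}\eps^r.\tag{2.13}
\]
We apply this to our two solutions.

For $(f,g)=(2\sinh\frac x2,\cosh\frac x2)$, the last factor of $\Phi$ is
$\cosh^{-2}(\frac c2)$. Thus the left hand side of (2.7) is
$2^l\{\Phi(f,g)\}^{(4m)}$. As the type is $(\frac14,\frac1{16})$, it
equals
\[
2^l\sum_{r=0}^k2^{m-2r}\,2^{-4r}h_r=2^{l+m}\sum_{r=0}^k2^{-6r}h_r.
\]

To identify the $h_r$, we use $(f_t,g_t)$. Note that
$f_tg_t=2\sinh\frac x2\prod_{n\ge1}\lambda_{-t^n}$ and
$\lambda_s(x)\lambda_{-s}(x)=\lambda_{-s^2}(2x)$. Hence
\[
\cosh\frac x2\,\prod_{n\ge1}\lambda_{t^n}(x)
=\frac{f_t(2x)}{2f_t(x)\,g_t(x)}.\tag{2.14}
\]
By (2.2), (2.3), (2.10) and (2.14),
\[
\Ah\ch(\Theta)\cosh\frac c2
=\frac x{f_t}[TM]\cdot\frac{g_t[V]}{g_t(c)^2}\cdot
\frac{f_t(2c)}{2f_t(c)\,g_t(c)}=\Phi(f_t,g_t).
\]
Lemma 2.4 and (2.13) now give, for $0<t<1$,
\[
\Big\{\Ah\ch(\Theta)\cosh\frac c2\Big\}^{(4m)}
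=\sum_{r=0}^kh_r\,(8\delta_2)^{m-2r}\eps_2^r.\tag{2.15}
\]
At each point of $M$ both sides are holomorphic in $|t|<1$, so (2.15) is
an identity of power series in $t$. By (2.6), it remains true modulo
$t^{k+1}$ when each $h_r$ is replaced by
$\{\Ah\ch(b_r)\cosh\frac c2\}^{(4m)}$. By (2.5), the coefficients in such
a congruence are unique. Therefore
\[
h_r=\Big\{\Ah\ch(b_r)\cosh\frac c2\Big\}^{(4m)},\qquad 0\le r\le k,
\]
and (2.7) follows. \ Q.E.D.

\medskip
\noindent{\bf Remark 2.5} Although the proof does not need this, the
series (2.4) are the forms $\delta_2=-\frac18(\theta_1^4+\theta_3^4)$ and
$\eps_2=\frac1{16}\theta_1^4\theta_3^4$ of [HZ, (2.20)]. For $\eps_2$, the
product definitions of $\theta_1$ and $\theta_3$ give
$\frac1{16}\theta_1^4\theta_3^4=t\prod_{n\ge1}(1-t^{2n})^8(1+t^n)^8$, and
one has $\prod(1+t^n)=\prod(1-t^{2n-1})^{-1}$. For $\delta_2$, the
coefficient of $t^N$, $N\geq1$, in (2.4) is
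\[
3\sum_{d\mid N}(-1)^{N/d}d=-3\sum_{d\mid N,\ d\ {\rm odd}}d,
\]
which is the classical Fourier coefficient of
$-\frac18(\theta_1^4+\theta_3^4)$ (cf.\ [HLZ, Sects.~1.2, 2.1]). So (2.6)
is the system that defines the $b_r$ in [HZ] and [HLZ], and Theorem 2.1
can be used without change in Sections 3 and 4 of [HZ]. Moreover, (2.15)
holds to all orders in $t$, which gives [HZ, Remark 2.7].

\bigskip
{\bf e). The 12 dimensional case}
\medskip

Let $m=3$. From (2.3) we read off $B_0=1$ and
$B_1=3\widetilde\xi_\C-\widetilde V_\C$. Modulo $t^2$ we have
$(8\delta_2)^3\equiv-1-72t$ and $8\delta_2\eps_2\equiv-t$, so (2.6) gives
\[
b_0=-1,\qquad b_1=72+\widetilde V_\C-3\widetilde\xi_\C.
\]
For $V=TM$ with the Levi-Civita connection, the numerator on the left of
(2.7) is the form
$\widehat L(TM,\nabla^{TM})={\det}^{1/2}\big(X_{TM}/\tanh(X_{TM}/2)\big)$.
We obtain
\begin{multline*}
\left\{\frac{\widehat L(TM,\nabla^{TM})}{\cosh^2(\frac c2)}\right\}^{(12)}\\
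=\Big\{\Ah\big(8\ch(T_\C M)-32-24(e^c+e^{-c}-2)\big)
\cosh\frac c2\Big\}^{(12)}.
\end{multline*}
This agrees with [HZ, (2.42)], and for $c=0$ it is the formula of [AGW].

\bigskip
\noindent{\bf References}
\medskip

\noindent[AGW] L. Alvarez-Gaum\'e and E. Witten, Gravitational anomalies.
{\it Nucl. Phys.} B234 (1983), 269--330.
\medskip

\noindent[CH] Q. Chen and F. Han, Modular invariance and twisted anomaly
cancellations of characteristic numbers. arXiv:math/0605415.
\medskip

\noindent[HH] F. Han and X. Huang, Even dimensional manifolds and
generalized anomaly cancellation formulas. arXiv:math/0605366.
\medskip

\noindent[HLZ] F. Han, K. Liu and W. Zhang, Modular forms and generalized
anomaly cancellation formulas. arXiv:1109.2494.
\medskip

\noindent[HZ] F. Han and W. Zhang, Modular invariance, characteristic
numbers and $\eta$ invariants. arXiv:math/0305289.
\medskip

\noindent[HBJ] F. Hirzebruch, T. Berger and R. Jung, {\it Manifolds and
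Modular Forms}. Vieweg, 1992.
\medskip

\noindent[L] P. S. Landweber, Elliptic cohomology and modular forms. In
{\it Elliptic Curves and Modular Forms in Algebraic Topology}, Lecture
Notes in Math. 1326, Springer, 1988, 55--68.
\medskip

\noindent[Li] K. Liu, Modular invariance and characteristic numbers.
{\it Commun. Math. Phys.} 174 (1995), 29--42.
\medskip

\noindent[O] S. Ochanine, Sur les genres multiplicatifs d\'efinis par des
int\'egrales elliptiques. {\it Topology} 26 (1987), 143--151.
\medskip

\noindent[W] K. Weierstrass, \"Uber die Entwicklung der
Modular-Functionen. In {\it Mathematische Werke}, Band I, Berlin, 1894.
\medskip

\noindent[Za] D. Zagier, Note on the Landweber-Stong elliptic genus. In
{\it Elliptic Curves and Modular Forms in Algebraic Topology}, Lecture
Notes in Math. 1326, Springer, 1988, 216--224.
\medskip

\noindent[Z] W. Zhang, {\it Lectures on Chern-Weil Theory and Witten
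Deformations}. World Scientific, 2001.

\end{document}
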